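\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\tm}{T_{max}}
\newcommand{\vp}{\varphi}
\newcommand{\ov}{\overline}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks
\begin{document}
\title{Global large-data solutions and their stabilization\\
in a three-dimensional model for microwave heating}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

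\begin{abstract}
\noindent
We study the hyperbolic-parabolic system
\[
\left\{\begin{array}{l}
E_t=\curl H-\sigma(\Theta)E,\qquad H_t=-\curl E,\\[1mm]
\Theta_t=D\Delta\Theta+\sigma(\Theta)|E|^2
\end{array}\right.
\]
in a smoothly bounded domain $\Om\subset\R^3$ with perfectly conducting and thermally insulating walls.
Suppose that for some $K>0$ and $q<\frac23$,
\[
0\le\sigma(\xi)\le K(1+\xi)^q\quad\mbox{and}\quad(1+\xi)|\sigma'(\xi)|\le\sigma(\xi)+K
\qquad\mbox{for all }\xi\ge0.
\]
We prove that initial data of arbitrary size then give rise to a unique global strong solution. It is smooth if
$\sigma$ is smooth and the data are smooth and compatible. Under an explicit further condition, which involves no
smallness of the data, the solution approaches an equilibrium exponentially fast.

The method also yields global large-data solutions for a three-dimensional standard linear solid whose relaxation
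time depends on temperature.
\end{abstract}

\section{Introduction}

An electromagnetic wave in a lossy medium deposits its energy as Joule heat. The conductivity of many materials varies
considerably with temperature, so the heat changes the absorption of the wave, and this feedback is held responsible for
hot spots in microwave processing (\cite{MM}). For a closed cavity $\Om\subset\R^3$ with outer normal $\nu$, the
standard model for the electric field $E$, the magnetic field $H$ and the temperature $\Theta$ is
\begin{equation}\label{0}
\left\{\begin{array}{ll}
E_t=\curl H-\sigma(\Theta)E, & x\in\Om,\ t>0,\\[1mm]
H_t=-\curl E, & x\in\Om,\ t>0,\\[1mm]
\Theta_t=D\Delta\Theta+\sigma(\Theta)|E|^2, & x\in\Om,\ t>0,\\[1mm]
\nu\times E=0,\quad\partial_\nu\Theta=0, & x\in\pO,\ t>0,\\[1mm]
(E,H,\Theta)(x,0)=(E_0,H_0,\Theta_0)(x),\qquad & x\in\Om.
\end{array}\right.
\end{equation}
Here $D>0$, and the constant permittivity and permeability have been scaled to $1$.

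The analysis of this system, under various boundary conditions, goes back to Yin \cite{Y98}. He constructed global weak
solutions for bounded $\sigma$, and global classical solutions in one space dimension. Glassey and Yin \cite{GY}
extended the one-dimensional theory to certain polynomially growing conductivities; see also \cite{MY}. For
conductivities which decay suitably at high temperatures, H\"older continuity of the temperature and uniqueness were
obtained in \cite{Y06}. Other studies treat time-harmonic fields (\cite{Y04}), replace the Joule term by a nonlocal
source (\cite{C21}), or exclude hot spots for constant coefficients (\cite{C23}). A related thermoelectromagnetic system
is examined in \cite{BER}.

To our knowledge it has remained open whether the global regularity results of \cite{Y98,GY} have a three-dimensional
counterpart, even for bounded increasing conductivities. The difficulty is that conservation of energy bounds the heat
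source only in $L^1$. Since the displacement current $E_t$ is retained, the field equations have no smoothing effect, and
each derivative applied to them produces a derivative of $\Theta$.

A similar difficulty arises when heat is generated by acoustic waves in a standard linear solid. For the corresponding
systems of Moore--Gibson--Thompson type, well-posedness is studied in \cite{CW,F}. Black and Winkler \cite{BW} proved
global existence and exponential stabilization for small data in one dimension, using a temperature-weighted Lyapunov
functional. We show that for (\ref{0}) a functional of this kind can be designed so as to need no smallness.

\medskip\noindent
{\bf Main results.}\quad
Throughout, $\Om\subset\R^3$ is a bounded domain with $C^\infty$ boundary. It need not be convex or simply connected.
We put
\begin{align*}
X_N&:=\{F\in W^{1,2}(\Om;\R^3)\mid\nu\times F=0\mbox{ on }\pO\},\\
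X_T&:=\{F\in W^{1,2}(\Om;\R^3)\mid\dv F=0\mbox{ in }\Om,\ \nu\cdot F=0\mbox{ on }\pO\},
\end{align*}
and denote the norms in $L^p(\Om)$ and $W^{1,p}(\Om)$ by $\|\cdot\|_p$ and $\|\cdot\|_{1,p}$. If $\sigma$ is smooth and
the data belong to $C^\infty(\bom)$, formal differentiation of the equations determines the $k$-th time derivatives
$(E_k,H_k,\Theta_k)$ at $t=0$. We call the data {\em compatible} if $\nu\times E_k=0$ and $\partial_\nu\Theta_k=0$ on
$\pO$ for all $k\ge0$. This holds, for instance, if $E_0$, $H_0$ and $\nabla\Theta_0$ have compact support in $\Om$.

\begin{theo}\label{T1}
Let $D>0$, and suppose that $\sigma\in C^2([0,\infty))$ satisfies
\begin{equation}\label{s1}
0\le\sigma(\xi)\le K(1+\xi)^q\qquad\mbox{for all }\xi\ge0
\end{equation}
and
\begin{equation}\label{s2}
(1+\xi)|\sigma'(\xi)|\le\sigma(\xi)+K\qquad\mbox{for all }\xi\ge0
\end{equation}
with some $K>0$ and $q<\frac23$. Then for any
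\begin{equation}\label{init}
E_0\in X_N,\qquad H_0\in X_T\qquad\mbox{and}\qquad0\le\Theta_0\in W^{1,4}(\Om),
\end{equation}
the problem (\ref{0}) has a unique global strong solution in the sense of Definition \ref{def}. In particular,
$\Theta$ is continuous on $\bom\times[0,\infty)$. If moreover $\sigma\in C^\infty([0,\infty))$ and the data are smooth
and compatible, then $E$, $H$ and $\Theta$ belong to $C^\infty(\bom\times[0,\infty))$.
\end{theo}

To describe the large time limit, let $H_\infty$ be the $L^2$-orthogonal projection of $H_0$ onto
$\cH:=\{F\in X_T\mid\curl F=0\}$. This space is trivial if $\Om$ is simply connected. Let
\[
\Theta_\infty:=\frac1{|\Om|}\io\Big\{\Theta_0+\frac12|E_0|^2+\frac12|H_0-H_\infty|^2\Big\}.
\]

\begin{theo}\label{T2}
Let $D>0$ and $\sigma\in C^2([0,\infty))$, assume (\ref{s1})--(\ref{init}), and suppose that
\begin{equation}\label{s3}
\Theta_0\not\equiv0,\qquad\sigma>0\mbox{ on }(0,\infty)\qquad\mbox{and}\qquad\liminf_{\xi\to\infty}\sigma(\xi)>0.
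\end{equation}
If there are $\vartheta\in(0,1)$ and $\xi_0\in[0,\Theta_\infty)$ such that
\begin{equation}\label{s4}
(\xi-\xi_0)|\sigma'(\xi)|\le\vartheta\sigma(\xi)\qquad\mbox{for all }\xi>\xi_0,
\end{equation}
then there exist $C>0$ and $\kappa>0$ such that
\[
\|E(t)\|_{1,2}+\|H(t)-H_\infty\|_{1,2}+\|\Theta(t)-\Theta_\infty\|_{1,4}\le Ce^{-\kappa t}\qquad\mbox{for all }t>0.
\]
\end{theo}

\noindent
{\bf Remark.}\quad
i) Condition (\ref{s2}) only limits oscillations of $\sigma$ at infinity. It follows from (\ref{s1}), with a larger $K$,
if $\sigma$ is convex or concave on some half-line $[\xi_1,\infty)$. Indeed, $\sigma'$ is then bounded, and on this
half-line $(\xi-\xi_1)|\sigma'(\xi)|\le|\sigma(\xi)-\sigma(\xi_1)|$. Theorem \ref{T1} covers the Arrhenius law
$\sigma(\xi)=e^{-A/\xi}$ with $A>0$, all powers $(1+\xi)^r$ with $r<\frac23$, and $\sigma(\xi)=1+\sin\ln(1+\xi)$.
It also allows $\sigma$ to vanish on intervals.

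ii) For $\Theta_0\not\equiv0$, Theorem \ref{T2} applies to all data if $\sigma(\xi)=(1+\xi)^r$ with $0\le r<\frac23$.
For the Arrhenius law it applies whenever $\Theta_\infty>\frac A4$.

iii) We do not know whether the exponent $\frac23$ is optimal, nor whether (\ref{s2}) can be dropped.

\medskip
The argument is not tied to Maxwell's equations. Consider a standard linear solid with displacement $u$, symmetrized
gradient $\nabla^su$, viscous strain $p$ and relaxation rate $\alpha(\Theta)$:
\begin{equation}\label{Z}
\left\{\begin{array}{ll}
u_{tt}=\dv(\CC\nabla^su-\BB p),\qquad p_t=\alpha(\Theta)(\nabla^su-p), & x\in\Om,\ t>0,\\[1mm]
\Theta_t=D\Delta\Theta+\alpha(\Theta)\,\BB(\nabla^su-p):(\nabla^su-p),\qquad & x\in\Om,\ t>0,\\[1mm]
u=0,\quad\partial_\nu\Theta=0, & x\in\pO,\ t>0,\\[1mm]
(u,u_t,p,\Theta)(x,0)=(u_0,v_0,p_0,\Theta_0)(x), & x\in\Om.
\end{array}\right.
\end{equation}
For constant $\alpha$, eliminating $p$ gives the Moore--Gibson--Thompson system
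\[
u_{ttt}+\alpha u_{tt}=\dv(\CC\nabla^su_t)+\alpha\dv\big((\CC-\BB)\nabla^su\big),
\]
and positivity of $\BB$ corresponds to the stability condition in \cite{BW}. In (\ref{Z}) the temperature enters
through the relaxation time, whereas in \cite{BW} it enters through the moduli.

\begin{theo}\label{T3}
Let $D>0$, and let $\BB$ and $\CC-\BB$ be self-adjoint positive definite linear maps on the space
$\R^{3\times3}_{sym}$ of symmetric matrices. Let $\alpha\in C^2([0,\infty))$ be nonnegative and bounded, with
$\sup_{\xi\ge0}(1+\xi)|\alpha'(\xi)|<\infty$. Then for all $u_0\in(W^{2,2}\cap W_0^{1,2})(\Om;\R^3)$,
$v_0\in W_0^{1,2}(\Om;\R^3)$, $p_0\in W^{1,2}(\Om;\R^{3\times3}_{sym})$ and $0\le\Theta_0\in W^{1,4}(\Om)$, the problem
(\ref{Z}) has a unique global solution such that
\[
u\in C^0([0,\infty);W^{2,2})\cap C^1([0,\infty);W_0^{1,2})\cap C^2([0,\infty);L^2),\qquad p\in C^1([0,\infty);W^{1,2}),
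\]
and such that $\Theta\ge0$ satisfies (\ref{reg}) with $T=\infty$.
\end{theo}

\noindent
{\bf Main ideas.}\quad
The overall scheme resembles that of \cite{BW}, which our stabilization argument follows in part. One builds a higher-order energy for the wave part with
temperature-dependent weights, adds mixed products so that every component is dissipated, and transfers the result to
the temperature by heat semigroup estimates. In \cite{BW}, the terms containing $\Theta_t$ which come from the weights
are errors, and a self-map argument keeps them small. Here we choose the weight so that this term becomes useful.
Our functionals are
\begin{equation}\label{y}
y(t):=\frac12\io\Big\{|\curl E|^2+(\dv E)^2+|\curl H|^2\Big\}-\frac a{2D}\io\Psi(\Theta)|E|^2-\delta\io E\cdot\curl H
\end{equation}
with an increasing function $\Psi$. Because $\Theta_t\ge D\Delta\Theta$, the second integral yields a Hardy inequality
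with weight $|\nabla\ln(\Theta-\xi_0)|^2$, whose constants do not depend on the heat source (Lemma \ref{hardy}). This
absorbs the term containing $\nabla\sigma(\Theta)$ and leaves a {\em linear} differential inequality for $y$.

The test function in Lemma \ref{hardy} is that of Moser's logarithmic estimate for positive supersolutions (\cite{M}),
with the field in place of the cut-off function. Solution-dependent weights are also familiar from chemotaxis systems
(\cite{W10a,T}).

\section{Solution concept and local existence}

We write $Y:=X_N\times X_T$ and $W_N^{2,2}(\Om):=\{f\in W^{2,2}(\Om)\mid\partial_\nu f=0\mbox{ on }\pO\}$.

\begin{defi}\label{def}
Let $T\in(0,\infty]$. A {\em strong solution} of (\ref{0}) on $[0,T)$ is a triple with
$(E,H)\in C^0([0,T);Y)\cap C^1([0,T);L^2(\Om;\R^6))$ and
\begin{equation}\label{reg}
\Theta\in C^0([0,T);W^{1,4}(\Om))\cap W^{1,2}_{loc}([0,T);L^2(\Om))\cap L^2_{loc}([0,T);W_N^{2,2}(\Om))
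\end{equation}
which satisfies $\Theta\ge0$, attains the initial data, and solves the differential equations a.e.
It is called {\em global} if $T=\infty$.
\end{defi}

Let us collect the known facts that we need. Put
\[
Q(F,G):=\io\big\{\curl F\cdot\curl G+\dv F\,\dv G\big\},\qquad Q(F):=Q(F,F).
\]
The following can be found in \cite[Sections 2 and 3]{ABDG} and \cite[Chapter IX]{DL}.
\begin{itemize}
\item[(F1)] Let $m\ge0$ be an integer. If $F\in L^2$ has curl and divergence in $W^{m,2}$, and if its tangential or its
normal trace vanishes, then $F\in W^{m+1,2}$ and
\[
\|F\|_{W^{m+1,2}}\le C(m,\Om)\big(\|F\|_2+\|\curl F\|_{W^{m,2}}+\|\dv F\|_{W^{m,2}}\big).
\]
\item[(F2)] There is $c_\Om>0$ such that $Q(F)\ge\io|\nabla F|^2-c_\Om\int_{\pO}|F|^2$ for all $F\in X_N$.
\item[(F3)] $L^2(\Om;\R^3)$ is the orthogonal sum of the closed subspaces $\nabla W^{1,2}(\Om)$, $\cH$ and $\curl X_N$.
\end{itemize}
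The Neumann heat semigroup $(e^{tD\Delta})_{t\ge0}$ preserves order and is strongly continuous on $W^{1,4}(\Om)$.
Denote by $\ov f$ the mean of $f$ over $\Om$. By \cite[Lemma 1.3]{W10b}, there are $\lambda>0$ and $C>0$ such that for
all $t>0$,
\begin{align}
\|e^{tD\Delta}(f-\ov f)\|_r&\le C\big(1+t^{-\frac32(1-\frac1r)}\big)e^{-\lambda t}\|f\|_1\qquad(1\le r\le\infty),\label{h1}\\
\|e^{tD\Delta}(f-\ov f)\|_{1,4}&\le C\big(1+t^{-\frac58}\big)e^{-\lambda t}\|f\|_3.\label{h2}
\end{align}

Up to the end of Section \ref{S7} we assume that $\sigma\in C^2([0,\infty))$ and that (\ref{s1})--(\ref{init}) hold.
Increasing $q$ if necessary, we take $q\in[\frac12,\frac23)$. Positive constants $C$ and $c_i$ may depend on $\Om$, $D$,
$\sigma$, the data and parameters already fixed, but never on $t$.

\begin{lem}\label{loc}
There exist a maximal $\tm\in(0,\infty]$ and a unique strong solution of (\ref{0}) on $[0,\tm)$. If $\tm<\infty$, then
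\begin{equation}\label{ext}
\limsup_{t\nearrow\tm}\big\{\|E(t)\|_{1,2}+\|H(t)\|_{1,2}+\|\Theta(t)\|_{1,4}\big\}=\infty.
\end{equation}
With $h:=\sigma(\Theta)|E|^2$ and $\cF:=\frac12Q(E)+\frac12\|\curl H\|_2^2$, on $(0,\tm)$ we have
\begin{equation}\label{id}
\frac12\frac d{dt}\io\big(|E|^2+|H|^2\big)=-\io h=-\frac d{dt}\io\Theta
\qquad\mbox{and}\qquad\cF'=-Q(\sigma(\Theta)E,E).
\end{equation}
\end{lem}

\begin{proof}
The operator $\mathcal M(E,H):=(\curl H,-\curl E)$ with domain $H_0(\curl)\times H(\curl)$ is skew-adjoint in
$L^2(\Om;\R^6)$. For $U=(E,H)$ in this domain, the group $e^{t\mathcal M}$ preserves $\|U\|_2$ and $\|\mathcal MU\|_2$.
It changes $E$ by a curl, and $H$ by the curl of an element of $H_0(\curl)$. Hence it leaves $\dv E$, $\dv H$ and
$\nu\cdot H$ unchanged. By (F1), it is therefore a strongly continuous group of isometries of $Y$ for the equivalent
Hilbert norm
\[
\|U\|_Y^2:=\|E\|_2^2+\|H\|_2^2+Q(E)+\|\curl H\|_2^2.
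\]
Extend $\sigma$ to a function in $C^2(\R)$ and consider
\begin{equation}\label{mild}
\begin{aligned}
U(t)&=e^{t\mathcal M}U_0-\int_0^te^{(t-s)\mathcal M}\big(\sigma(\Theta)E,0\big)(s)\,ds,\\
\Theta(t)&=e^{tD\Delta}\Theta_0+\int_0^te^{(t-s)D\Delta}\big(|\sigma(\Theta)|\,|E|^2\big)(s)\,ds.
\end{aligned}
\end{equation}
Since $W^{1,4}(\Om)\hookrightarrow C^0(\bom)$ and $W^{1,2}(\Om)\hookrightarrow L^6(\Om)$, the two nonlinearities map
$Y\times W^{1,4}(\Om)$ into $Y$ and $L^3(\Om)$, respectively, and are Lipschitz on bounded sets. The singularity in
(\ref{h2}) is integrable. Thus the contraction principle gives a unique solution of (\ref{mild}) in
$C^0([0,T];Y\times W^{1,4}(\Om))$, where $T>0$ depends only on a bound for the norm of the data. Continuation yields
$\tm$ and (\ref{ext}).

The second equation in (\ref{mild}) shows that $\Theta\ge0$, so the absolute value may be omitted. Maximal $L^2$
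regularity gives (\ref{reg}). Since $Y$ embeds into the domain of $\mathcal M$, we also have $U\in C^1([0,\tm);L^2)$.
Conversely, every strong solution satisfies (\ref{mild}), which proves uniqueness.

The first two identities in (\ref{id}) follow by integration by parts. Finally, $e^{-t\mathcal M}U(t)$ is of class
$C^1$ with values in $Y$, so that $\frac12\frac d{dt}\|U\|_Y^2=-\io h-Q(\sigma(\Theta)E,E)$. This gives the last
identity.
\end{proof}

\section{Basic estimates and testing procedures}

From (\ref{id}) we obtain
\begin{equation}\label{en}
\sup_{t\in(0,\tm)}\big\{\|E(t)\|_2+\|H(t)\|_2+\|\Theta(t)\|_1\big\}+\int_0^{\tm}\!\!\io h<\infty,
\end{equation}
and from (\ref{mild}) that
\begin{equation}\label{duh}
\Theta(t)-\ov{\Theta(t)}=e^{tD\Delta}(\Theta_0-\ov{\Theta_0})+\int_0^te^{(t-s)D\Delta}\big(h(s)-\ov{h(s)}\big)\,ds.
\end{equation}
This information suffices to control the lower-order terms appearing below. It is here that $q<\frac23$ is needed.

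\begin{lem}\label{low}
There exist $C>0$ and a nonnegative $g\in L^1((0,\tm))$ such that
\begin{equation}\label{low1}
\io(1+\Theta)^{2q}|E|^2\le C\|E\|_2^2+g(t)\|E\|_{1,2}^2\qquad\mbox{for all }t\in(0,\tm).
\end{equation}
For each $\eta>0$ there is $C(\eta)>0$ such that
\begin{equation}\label{low2}
\io(1+\Theta)^q|E|^2\le\eta\|E\|_{1,2}^2+C(\eta)\|E\|_2^2\qquad\mbox{for all }t\in[0,\tm).
\end{equation}
\end{lem}

\begin{proof}
Let $k(t):=(1+t^{-\frac{3q-1}{2q}})e^{-\lambda t}$. Since $3q-1<1$, we have $k\in L^{2q}((0,\infty))$. By (\ref{duh}) and
(\ref{h1}) with $r=3q$,
\[
\|\Theta(t)-\ov{\Theta(t)}\|_{3q}\le Ck(t)\|\Theta_0\|_1+C\int_0^tk(t-s)\|h(s)\|_1\,ds.
\]
As $2q\ge1$, Young's convolution inequality and (\ref{en}) show that $\|\Theta-\ov\Theta\|_{3q}^{2q}$ is integrable over
$(0,\tm)$. Because $\ov\Theta$ is bounded, H\"older's inequality gives
\[
\io(1+\Theta)^{2q}|E|^2\le C\|E\|_2^2+C\|\Theta-\ov\Theta\|_{3q}^{2q}\|E\|_6^2,
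\]
and (\ref{low1}) follows. The left side of (\ref{low2}) is at most $\|1+\Theta\|_1^q\|E\|_{2/(1-q)}^2$. Since
$\frac2{1-q}<6$, Ehrling's lemma and (\ref{en}) imply (\ref{low2}).
\end{proof}

The following identity isolates the unfavorable part of $\cF'$.

\begin{lem}\label{alg}
If $r\in W^{1,4}(\Om)$ and $F\in X_N$, then $rF\in X_N$ and
\[
Q(r^2F,F)=Q(rF)-\io|\nabla r|^2|F|^2.
\]
\end{lem}

\begin{proof}
By the product rule, $rF$ and $r^2F$ belong to $X_N$, and a.e.\ in $\Om$ we have
\begin{align*}
\curl(r^2F)\cdot\curl F&=|\curl(rF)|^2-|\nabla r\times F|^2,\\
\dv(r^2F)\,\dv F&=(\dv(rF))^2-(\nabla r\cdot F)^2.
\end{align*}
It remains to add these and use $|\nabla r\times F|^2+(\nabla r\cdot F)^2=|\nabla r|^2|F|^2$.
\end{proof}

Dissipation of the magnetic field will come from a mixed product.

\begin{lem}\label{mix}
For all $t\in(0,\tm)$,
\[
\frac d{dt}\io E\cdot\curl H=\|\curl H\|_2^2-\|\curl E\|_2^2-\io\sigma(\Theta)E\cdot\curl H.
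\]
\end{lem}

\begin{proof}
Since $\nu\times E=0$, the increment of the integral between times $t$ and $t'$ equals
\[
\io\big(E(t')-E(t)\big)\cdot\curl H(t')+\io\curl E(t)\cdot\big(H(t')-H(t)\big).
\]
We divide by $t'-t$, let $t'\to t$, and insert (\ref{0}).
\end{proof}

\section{A weighted energy property of the electromagnetic part}

Our key inequality uses only that the temperature is a supersolution of the heat equation. We state it for general
fields, so that it can be applied to (\ref{Z}) as well.

\begin{lem}\label{hardy}
Let $0\le t_0<T\le\infty$ and $\xi_0<\xi_1$. Let $\Theta$ satisfy (\ref{reg}), with $\Theta\ge\xi_1$ and
$\Theta_t\ge D\Delta\Theta$ a.e.\ in $\Om\times(t_0,T)$. Let $\omega\in C^1([\xi_1,\infty))$ be positive, let
$V\in C^0([t_0,T);W^{1,2}(\Om;\R^m))\cap C^1([t_0,T);L^2(\Om;\R^m))$, and put
\begin{equation}\label{not}
\Psi(\xi):=\int_{\xi_1}^\xi\frac{\omega(\zeta)}{\zeta-\xi_0}\,d\zeta,\qquad
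\ell:=\frac{|\nabla\Theta|}{\Theta-\xi_0},\qquad\vp:=\sqrt{\omega(\Theta)}\,V.
\end{equation}
Then $\io\Psi(\Theta)|V|^2$ is locally absolutely continuous on $[t_0,T)$, and a.e.\ on this interval
\begin{equation}\label{H}
\frac14\io\ell^2|\vp|^2\le\io|\nabla\vp|^2+\frac1{2D}\frac d{dt}\io\Psi(\Theta)|V|^2-\frac1D\io\Psi(\Theta)V\cdot V_t.
\end{equation}
\end{lem}

\begin{proof}
On compact time intervals $\Theta$ is bounded, $\Theta_t$ and $V_t$ are square integrable, and $V$ is bounded in
$L^6(\Om)$. We may therefore apply the chain rule in $t$ for a.e.\ $x$ and use Fubini's theorem. This gives absolute
continuity and
\[
\frac d{dt}\io\Psi(\Theta)|V|^2-2\io\Psi(\Theta)V\cdot V_t=\io\frac{|\vp|^2}{\Theta-\xi_0}\,\Theta_t
\ge D\io\frac{|\vp|^2}{\Theta-\xi_0}\,\Delta\Theta.
\]
For a.e.\ $t$ we have $\Theta\in W_N^{2,2}(\Om)$, and hence $\nabla\Theta\in L^6(\Om)$. Moreover $\vp\in W^{1,2}(\Om)$, so
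that $\frac{|\vp|^2}{\Theta-\xi_0}\in W^{1,\frac32}(\Om)\hookrightarrow L^3(\Om)$. Thus we can integrate by parts, and
Young's inequality gives
\[
\io\frac{|\vp|^2}{\Theta-\xi_0}\,\Delta\Theta\ge\io\ell^2|\vp|^2-2\io\ell\,|\vp|\,|\nabla\vp|
\ge\frac12\io\ell^2|\vp|^2-2\io|\nabla\vp|^2.
\]
Combining both displays and dividing by $2D$ proves (\ref{H}).
\end{proof}

We can now describe the size and the evolution of the functionals in (\ref{y}). We abbreviate
\[
N(t):=\|E(t)\|_{1,2}^2+\|\curl H(t)\|_2^2.
\]

\begin{lem}\label{main}
Let $t_0\in[0,\tm)$, $\xi_1\ge0$, $\xi_0<\xi_1$ and $L\ge0$ be such that $\Theta\ge\xi_1$ in $\Om\times[t_0,\tm)$ and
that $\omega:=\sigma+L$ is positive on $[\xi_1,\infty)$. Define $\Psi$, $\ell$ and $\vp$ by (\ref{not}) with $V=E$, and
let
\[
\rho:=\frac{(\Theta-\xi_0)\sigma'(\Theta)}{\omega(\Theta)}.
\]
Given $a\in(0,1]$ and $\delta\in[0,1]$, define $y$ by (\ref{y}). Then there is $C>0$ such that
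\begin{equation}\label{two}
\frac1CN-C\|E\|_2^2\le y\le CN\qquad\mbox{on }[t_0,\tm).
\end{equation}
For each $\eta>0$ there is $C(\eta)>0$ such that a.e.\ on $(t_0,\tm)$,
\begin{align}
&y'+(1-a)\io|\nabla\vp|^2+\frac14\io(a-\rho^2)\ell^2|\vp|^2+\delta\|\curl H\|_2^2\nonumber\\
&\qquad\le(L+\delta)Q(E)+c_\Om\int_{\pO}|\vp|^2+\eta\|\curl H\|_2^2+C(\eta)\io(1+\Theta)^{2q}|E|^2.\label{odi}
\end{align}
\end{lem}

\begin{proof}
As $\frac{1+\xi}{\xi-\xi_0}$ is bounded on $[\xi_1,\infty)$, (\ref{s1}) implies
\begin{equation}\label{psi}
0\le\Psi(\xi)\le C(1+\xi)^q\qquad\mbox{for all }\xi\ge\xi_1.
\end{equation}
By (F1), there is $c_1>0$ with $c_1N-\|E\|_2^2\le\cF\le CN$. By (\ref{psi}), (\ref{low2}) and Young's inequality,
$|y-\cF|\le\frac{c_1}2N+C\|E\|_2^2$. This proves (\ref{two}).

Next, $r:=\sqrt{\omega(\Theta)}$ satisfies
\begin{equation}\label{r}
|\nabla r|^2|E|^2=\frac14\rho^2\ell^2|\vp|^2.
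\end{equation}
Since $\sigma(\Theta)=r^2-L$, we infer from (\ref{id}), Lemma \ref{alg} and (F2) that
\[
\cF'\le-\io|\nabla\vp|^2+c_\Om\int_{\pO}|\vp|^2+\frac14\io\rho^2\ell^2|\vp|^2+LQ(E).
\]
Lemma \ref{hardy} gives
\[
-\frac a{2D}\frac d{dt}\io\Psi(\Theta)|E|^2\le a\io|\nabla\vp|^2-\frac a4\io\ell^2|\vp|^2-\frac aD\io\Psi(\Theta)E\cdot E_t,
\]
and Lemma \ref{mix} gives
\[
-\delta\frac d{dt}\io E\cdot\curl H\le-\delta\|\curl H\|_2^2+\delta Q(E)+\delta\io\sigma(\Theta)E\cdot\curl H.
\]
Using $E_t=\curl H-\sigma(\Theta)E$, (\ref{s1}), (\ref{psi}) and Young's inequality, we finally estimate
\[
-\frac aD\io\Psi(\Theta)E\cdot E_t+\delta\io\sigma(\Theta)E\cdot\curl H
\le\eta\|\curl H\|_2^2+C(\eta)\io(1+\Theta)^{2q}|E|^2.
\]
The sum of the last four inequalities is (\ref{odi}).
\end{proof}

\section{Controlling the temperature. Global existence}

A bound for the electric field in $W^{1,2}$ carries over to the temperature.

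\begin{lem}\label{temp}
If $\|E\|_{1,2}$ is bounded on $(0,\tm)$, then so is $\|\Theta\|_{1,4}$. This includes the case $\tm=\infty$.
\end{lem}

\begin{proof}
For $T<\tm$ let $M(T):=\max_{t\in[0,T]}\|\Theta(t)\|_{1,4}$. On $[0,T]$ we have
\[
\|h\|_3\le K(1+\|\Theta\|_\infty)^q\|E\|_6^2\le C(1+M(T))^q.
\]
The mean $\ov\Theta$ is bounded by (\ref{en}). The first term on the right of (\ref{duh}) is bounded in $W^{1,4}(\Om)$,
and the kernel in (\ref{h2}) is integrable over $(0,\infty)$. Hence $M(T)\le C+C(1+M(T))^q$ with $C$ independent of $T$.
As $q<1$, the claim follows.
\end{proof}

A first choice of parameters in Lemma \ref{main} now rules out blow-up.

\begin{lem}\label{glob}
We have $\tm=\infty$.
\end{lem}

\begin{proof}
We apply Lemma \ref{main} with
\[
t_0=0,\qquad\xi_0=-1,\qquad\xi_1=0,\qquad L=K+4,\qquad a=\eta=1,\qquad\delta=0,
\]
and write $\omega$ for $\omega(\Theta)$. By (\ref{s2}), $|\rho|\le1-\frac4\omega$. Therefore $1-\rho^2\ge\frac4\omega$, and
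\[
\frac14\io(1-\rho^2)\ell^2|\vp|^2\ge\io\ell^2|E|^2.
\]
Moreover $|\nabla\omega|=|\rho|\omega\ell\le\omega\ell$ and $\omega\ge1$. The trace inequality in $W^{1,1}(\Om)$ and Young's
inequality thus show that
\begin{align*}
c_\Om\int_{\pO}|\vp|^2&\le C\io\big\{\omega|E|^2+\omega\ell|E|^2+\omega|E|\,|\nabla E|\big\}\\
&\le\io\ell^2|E|^2+\io|\nabla E|^2+C\io\omega^2|E|^2.
\end{align*}
When these two estimates are inserted into (\ref{odi}), the integrals containing $\ell$ cancel. By (\ref{s1}) and
(\ref{low1}), what remains is
\[
y'\le C(1+g)N\qquad\mbox{a.e.\ on }(0,\tm).
\]
According to (\ref{two}) and (\ref{en}), there is $c_1>0$ such that $N\le C(y+c_1)$. Since $g$ is integrable,
Gronwall's lemma yields $N(t)\le Ce^{Ct}$ for all $t\in(0,\tm)$.

If $\tm$ were finite, then $\|E\|_{1,2}$ would be bounded. So would $\|H\|_{1,2}$, by (F1) and (\ref{en}), and
$\|\Theta\|_{1,4}$, by Lemma \ref{temp}. This contradicts (\ref{ext}).
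\end{proof}

\section{Large time relaxation of the fields}

We first show that all available electromagnetic energy is converted into heat. Condition (\ref{s4}) is not needed
for this.

\begin{lem}\label{L2}
Assume (\ref{s3}), and let $\mathcal E(t):=\frac12\|E(t)\|_2^2+\frac12\|H(t)-H_\infty\|_2^2$. Then there are $\kappa_0>0$
and $C>0$ such that
\begin{equation}\label{dec0}
|\Om|\big(\Theta_\infty-\ov{\Theta(t)}\big)=\mathcal E(t)\le Ce^{-\kappa_0t}\qquad\mbox{for all }t>0.
\end{equation}
Furthermore,
\begin{equation}\label{inf}
\liminf_{t\to\infty}\ \min_{\bom}\Theta(\cdot,t)\ge\Theta_\infty.
\end{equation}
\end{lem}

\begin{proof}
Let $G:=H-H_\infty$. By (F3), $G(0)\in\curl X_N$. As this space is closed and $G_t=-\curl E$, we have
$G(t)\in\curl X_N$ for all $t$. In particular $G(t)\perp H_\infty$, so (\ref{id}) gives $\mathcal E'=-\io h$ and the
identity in (\ref{dec0}).

For $t>s\ge0$ we have $\Theta(t)\ge e^{(t-s)D\Delta}\Theta(s)$. Hence (\ref{h1}) implies
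\begin{equation}\label{inf2}
\liminf_{t\to\infty}\ \min_{\bom}\Theta(\cdot,t)\ge\ov{\Theta(s)}\qquad\mbox{for all }s\ge0.
\end{equation}
Taking $s=0$ and using (\ref{s3}), we find $t_1>0$ and $c_1>0$ such that $\sigma(\Theta)\ge c_1$ for $t\ge t_1$. Thus
$\io h\ge c_1\|E\|_2^2$ for these $t$.

We next choose a vector potential. Let $\Pi$ be the $L^2$-orthogonal projection onto the space
$\{F\in H_0(\curl)\mid\curl F=0\}$, which contains $\nabla W_0^{1,2}(\Om)$. The formula $P(\curl F):=F-\Pi F$ defines a
linear map on $\curl X_N$, whose values are divergence-free and have vanishing tangential trace. It satisfies
$\curl PG=G$ and $\|P\curl F\|_2\le\|F\|_2$. By the open mapping theorem, each $G\in\curl X_N$ is the curl of some
$F\in X_N$ with $\|F\|_{1,2}\le C\|G\|_2$. Together with (F1), this shows that $PG\in X_N$ and
$\|PG\|_{1,2}\le C\|G\|_2$.

Since $\frac{3q}2<1$, (\ref{en}) bounds $\|\sigma(\Theta)\|_{3/2}$. For $t>t_1$ we therefore obtain
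\begin{align*}
\frac d{dt}\io E\cdot PG&=\|G\|_2^2-\io\sigma(\Theta)E\cdot PG-\io E\cdot P\curl E\\
&\ge\|G\|_2^2-\|h\|_1^{\frac12}\|\sigma(\Theta)\|_{3/2}^{\frac12}\|PG\|_6-\|E\|_2^2\\
&\ge\frac12\|G\|_2^2-C\io h.
\end{align*}
For small $\varepsilon>0$, the function $z:=\mathcal E-\varepsilon\io E\cdot PG$ thus satisfies
$\frac12\mathcal E\le z\le2\mathcal E$ and
\[
z'\le-\frac{c_1}2\|E\|_2^2-\frac\varepsilon2\|G\|_2^2\le-\kappa_0z\qquad\mbox{on }(t_1,\infty)
\]
with some $\kappa_0>0$. This proves (\ref{dec0}). Letting $s\to\infty$ in (\ref{inf2}) gives (\ref{inf}).
\end{proof}

By (\ref{inf}), the temperature eventually lies in the range covered by (\ref{s4}). A second choice of parameters
then turns (\ref{odi}) into a Lyapunov-type inequality.

\begin{lem}\label{H1}
Under the assumptions of Theorem \ref{T2}, there are $\kappa_1>0$ and $C>0$ such that $N(t)\le Ce^{-\kappa_1t}$ for all
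$t>0$.
\end{lem}

\begin{proof}
Take $\xi_0$ and $\vartheta$ from (\ref{s4}), and fix $\xi_1\in(\xi_0,\Theta_\infty)$. By (\ref{inf}), there is $t_0>0$
such that $\Theta\ge\xi_1$ for $t\ge t_0$. By (\ref{s3}), $\sigma_1:=\inf_{\xi\ge\xi_1}\sigma(\xi)$ is positive. Put
$\mu:=\frac{1-\vartheta^2}2$, and apply Lemma \ref{main} with
\[
L=0,\qquad a=1-\mu,\qquad\delta=\min\Big\{1,\frac{\mu\sigma_1}{40}\Big\},\qquad\eta=\frac\delta2.
\]
Then $|\rho|\le\vartheta$ by (\ref{s4}), and so $a-\rho^2\ge\mu$. The trace inequality gives
\[
c_\Om\int_{\pO}|\vp|^2\le\frac\mu2\io|\nabla\vp|^2+C\io\sigma(\Theta)|E|^2.
\]
From (\ref{r}) we see that $\sigma(\Theta)|\nabla E|^2\le2|\nabla\vp|^2+\frac12\ell^2|\vp|^2$, whence
\[
\frac\mu2\io|\nabla\vp|^2+\frac\mu4\io\ell^2|\vp|^2\ge\frac{\mu\sigma_1}4\|\nabla E\|_2^2.
\]
Also, $\delta Q(E)\le5\delta\|\nabla E\|_2^2\le\frac{\mu\sigma_1}8\|\nabla E\|_2^2$. Consequently, (\ref{odi}) and
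(\ref{low1}) imply
\[
y'+\frac{\mu\sigma_1}8\|\nabla E\|_2^2+\frac\delta2\|\curl H\|_2^2\le C\|E\|_2^2+CgN.
\]
In view of (\ref{dec0}), there is thus $c_1>0$ such that
\[
y'+c_1N\le Ce^{-\kappa_0t}+CgN\qquad\mbox{a.e.\ on }(t_0,\infty).
\]
By (\ref{two}) and (\ref{dec0}), we can choose $c_2>0$ such that $z:=y+c_2e^{-\kappa_0t}$ satisfies
$\frac1CN\le z\le CN+c_2e^{-\kappa_0t}$. Since $z'\le y'$, for some $\kappa_1\in(0,\kappa_0)$ we obtain
\[
z'\le(-\kappa_1+Cg)z+Ce^{-\kappa_0t}\qquad\mbox{a.e.\ on }(t_0,\infty).
\]
As $g\in L^1((0,\infty))$, Gronwall's lemma gives $z\le Ce^{-\kappa_1t}$ for $t\ge t_0$. On $[0,t_0]$, $N$ is bounded by
continuity.
\end{proof}

\section{Higher regularity. Conclusion}\label{S7}

It remains to see that smoothness propagates. For regularity in time we use the translation argument of \cite{A}.

\begin{lem}\label{smooth}
If $\sigma\in C^\infty([0,\infty))$ and the data are smooth and compatible, then $E$, $H$ and $\Theta$ belong to
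$C^\infty(\bom\times[0,\infty))$.
\end{lem}

\begin{proof}
{\em Regularity in time.} Fix $T>0$ and extend $\sigma$ smoothly to $\R$. Put
\[
Z:=Y\times W^{1,4}(\Om),\qquad Z_0:=Y\times L^3(\Om),\qquad z:=(E,H,\Theta),\qquad\mathcal A:=(\mathcal M,D\Delta).
\]
The map $f(z):=(-\sigma(\Theta)E,0,\sigma(\Theta)|E|^2)$ belongs to $C^\infty(Z;Z_0)$. The norm of $e^{t\mathcal A}$ from
$Z_0$ to $Z$ is at most $C(1+t^{-5/8})$.

Let $z_k:=(E_k,H_k,\Theta_k)$. By compatibility, $H_{k+1}=-\curl E_k\in X_T$. Also $\curl H_k\in X_N$, because
$\curl H_k$ is a combination of $E_0,\dots,E_{k+1}$ with smooth scalar coefficients. Hence $z_k\in Z$ and
$\mathcal Az_k\in Z_0$. Take $\chi\in C_0^\infty(\R)$ equal to $1$ near $0$. By Borel's construction,
\[
b(t):=\sum_{k\ge0}\chi\Big(\frac t{\varepsilon_k}\Big)\frac{t^k}{k!}z_k
\]
converges in $C^\infty(\bom\times\R)$ if $\varepsilon_k\searrow0$ fast enough. This function satisfies the boundary
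conditions. The defect $d:=\mathcal Ab+f(b)-b_t$ belongs to $C^\infty(\R;Z_0)$ and vanishes to infinite order at $t=0$.

Set $w:=z-b$ for $t\ge0$, and redefine $w$ and $d$ to be $0$ for $t<0$. Then
$R(t,v):=f(b(t)+v)-f(b(t))+d(t)$ belongs to $C^\infty(\R\times Z;Z_0)$. For $|\tau|<1$, the translate $v=w(\cdot+\tau)$
solves
\[
v(t)-\int_{-1}^te^{(t-s)\mathcal A}R(s+\tau,v(s))\,ds=0\qquad\mbox{for all }t\in[-1,T].
\]
The left side is a smooth map of $(\tau,v)\in\R\times C^0([-1,T];Z)$ into $C^0([-1,T];Z)$. Its derivative in $v$ is the
identity minus a weakly singular Volterra operator, and hence is invertible. Since $\tau\mapsto w(\cdot+\tau)$ is
continuous, the implicit function theorem shows that it is smooth near $\tau=0$. Therefore $z\in C^\infty([0,T];Z)$.

\smallskip
{\em Regularity in space.} Write $\cC(B):=C^\infty([0,T];B)$. We claim that for all $m\ge1$,
\begin{equation}\label{ind}
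E,H\in\cC(W^{m,2})\qquad\mbox{and}\qquad\Theta\in\cC(W^{m+1,3}).
\end{equation}
For $m=1$ this follows from the first step and elliptic regularity, because $D\Delta\Theta=\Theta_t-h\in\cC(L^3)$.

Assume (\ref{ind}). Then $\sigma(\Theta)\in\cC(W^{m+1,3})$, and multiplication is continuous from
$W^{m+1,3}\times W^{m+1,2}$ to $W^{m+1,2}$. With $\Delta_0$ denoting the Dirichlet Laplacian, let
$\psi:=\Delta_0^{-1}\dv E$ and $F:=E-\nabla\psi$. Then $\dv F=0$, $\nu\times F=0$ and $\curl F=-H_t$, so (F1) gives
$F\in\cC(W^{m+1,2})$. Furthermore,
\[
\psi_t=-\Delta_0^{-1}\dv\big(\sigma(\Theta)(\nabla\psi+F)\big).
\]
Both in $W_0^{1,2}$ and in $W^{m+2,2}\cap W_0^{1,2}$, this is a linear ordinary differential equation with bounded
operator coefficients, and it is smooth in $t$. As $\psi(0)$ is smooth, existence in the latter space and uniqueness in
the former imply $\psi\in\cC(W^{m+2,2})$. Thus $E\in\cC(W^{m+1,2})$.

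Now $\curl H=E_t+\sigma(\Theta)E$ and (F1) give $H\in\cC(W^{m+1,2})$. Finally, $h\in\cC(W^{m+1,2})\subset\cC(W^{m,3})$,
so that $\Theta\in\cC(W^{m+2,3})$ by elliptic regularity. This completes the induction, and Sobolev's embedding proves
the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Combine Lemmas \ref{loc}, \ref{glob} and \ref{smooth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The estimates for $E$ and $H-H_\infty$ follow from Lemma \ref{H1}, (\ref{dec0}) and (F1). By Lemma \ref{temp}, $\Theta$ is
bounded in $W^{1,4}(\Om)$ and thus in $L^\infty(\Om)$. Hence $\|h(t)\|_3\le Ce^{-\kappa_1t}$. For $t\ge1$ and
$0<\kappa<\min\{\lambda,\kappa_1\}$, (\ref{duh}) and (\ref{h2}) now yield
\[
\|\Theta(t)-\ov{\Theta(t)}\|_{1,4}\le Ce^{-\lambda t}
+C\int_0^t\big(1+(t-s)^{-\frac58}\big)e^{-\lambda(t-s)}e^{-\kappa_1s}\,ds\le Ce^{-\kappa t}.
\]
Together with (\ref{dec0}), this gives the claim after decreasing $\kappa$ if necessary.
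\end{proof}

\section{Application to standard linear solids}

For (\ref{Z}), the case $\omega\equiv1$ of Lemma \ref{hardy} is sufficient.

\begin{proof}[Proof of Theorem \ref{T3}]
By Korn's inequality and elliptic regularity, $\mathcal Lu:=\dv(\CC\nabla^su)$ is an isomorphism from
$W^{2,2}\cap W_0^{1,2}$ onto $L^2$. Hence
\[
\|U\|^2:=\|\mathcal Lu-\dv(\BB p)\|_2^2+\io\CC\nabla^sv:\nabla^sv+\|p\|_{1,2}^2,\qquad U=(u,v,p),
\]
defines an equivalent Hilbert norm on $\widetilde Y:=(W^{2,2}\cap W_0^{1,2})\times W_0^{1,2}\times W^{1,2}$. Consider the
linear system
\[
u_t=v,\qquad v_t=\mathcal Lu-\dv(\BB p),\qquad p_t=0.
\]
The substitution $w:=u-\mathcal L^{-1}\dv(\BB p)$ reduces it to $w_{tt}=\mathcal Lw$. It therefore generates a strongly
continuous group of isometries of $\widetilde Y$, whose orbits are of class $C^1$ in
$W_0^{1,2}\times L^2\times W^{1,2}$.

Let $V:=\nabla^su-p$. The nonlinearities $f:=(0,0,\alpha(\Theta)V)$ and $h:=\alpha(\Theta)\BB V:V$ take values in
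$\widetilde Y$ and $L^3(\Om)$, and are Lipschitz on bounded subsets of $\widetilde Y\times W^{1,4}(\Om)$. The argument of
Lemma \ref{loc} thus gives a unique maximal solution on some $[0,\tm)$ with the stated regularity and with $\Theta\ge0$.
It also shows that $\frac12\frac d{dt}\|U\|^2=\langle f,U\rangle$, and that $\|U\|+\|\Theta\|_{1,4}$ is unbounded if
$\tm<\infty$.

Since $V_t=\nabla^sv-\alpha(\Theta)V$, an integration by parts gives
\[
\frac12\frac d{dt}\io\big\{|v|^2+(\CC-\BB)\nabla^su:\nabla^su+\BB V:V\big\}=-\io h=-\frac d{dt}\io\Theta.
\]
So $\|V\|_2$ and $\|\Theta\|_1$ are bounded, and hence so is $\|\ln(1+\Theta)\|_3$. Moreover,
$\|V\|_{1,2}+\|V_t\|_2\le C\|U\|$.

With $\ell:=\frac{|\nabla\Theta|}{1+\Theta}$, the assumptions on $\alpha$ imply
\[
\frac12\frac d{dt}\|U\|^2\le C\|\alpha(\Theta)V\|_{1,2}\|U\|\le C\|U\|^2+\frac14\io\ell^2|V|^2.
\]
We apply Lemma \ref{hardy} with $\omega\equiv1$, $\xi_0=-1$ and $\xi_1=0$. It shows that
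\[
y:=\frac12\|U\|^2-\frac1{2D}\io\ln(1+\Theta)|V|^2
\]
satisfies
\[
y'\le C\|U\|^2+\|\nabla V\|_2^2+\frac1D\|\ln(1+\Theta)\|_3\|V\|_6\|V_t\|_2\le C\|U\|^2\qquad\mbox{a.e.\ on }(0,\tm).
\]
On the other hand, $\io\ln(1+\Theta)|V|^2\le\|\ln(1+\Theta)\|_3\|V\|_6\|V\|_2\le C\|U\|$, so that
$y\ge\frac14\|U\|^2-C$. By Gronwall's lemma, $\|U(t)\|\le Ce^{Ct}$.

If $\tm$ were finite, then $\|U\|$ and $\|h\|_3$ would be bounded, and (\ref{duh}) and (\ref{h2}) would bound
$\|\Theta\|_{1,4}$. This contradiction shows that $\tm=\infty$.
\end{proof}

\end{document}
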